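\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tc}{\mathcal{T}_\gamma^c}
\newcommand{\Tg}{\mathcal{T}_\gamma^\infty}
\newcommand{\Ti}{T_\infty}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pt}{\tilde P}
\newcommand{\Et}{\tilde E}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\overleftarrow}
\parskip \medskipamount

\begin{document}

\title{Scaling limits of linearly edge-reinforced random walks on critical Galton-Watson trees for all power-law initial weights}
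\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the scaling limit of the linearly edge-reinforced random walk on a $\gamma$-stable critical Galton-Watson tree, $\gamma\in(1,2]$, when an edge at height $h$ has initial weight proportional to $h^\alpha$, for every $\alpha\in\R$ and every reinforcement parameter $\Delta>0$. Andriopoulos and Archer treated $\alpha\le1$, with the weights modified so that they have no singularity at the root. For the unmodified weights we show that the limit is non-constant exactly when $-\frac{\gamma}{\gamma-1}<\alpha<1$, or $\alpha=1$ and $\Delta<\frac{2\gamma-1}{\gamma-1}$, or $\alpha>1$. In the last two cases we also obtain the scaling limit on Kesten's tree. This covers the whole transient regime and gives the displacement exponent $\frac{\gamma-1}{2\gamma-1}$. The main tool is an invariance principle for arbitrary weighted trees, which assumes only that the initial electrical networks converge in the Gromov-Hausdorff-Prokhorov sense to a compact real tree with a fully supported measure.
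\end{abstract}

\section{Introduction}

A linearly edge-reinforced random walk (LERRW) on a rooted graph is determined by a positive initial weight for each edge and a \textit{reinforcement parameter} $\Delta>0$. The walk sets off from the root, chooses each step with probability proportional to the current weights, and adds $\Delta$ to the weight of an edge whenever it crosses it. The model is due to Coppersmith and Diaconis \cite{CD}. It is a mixture of reversible Markov chains \cite{DF,MR}, and Pemantle \cite{Pem} observed that on a tree the mixture can be read off from independent P\'olya urns.

Scaling limits were obtained in dimension one by Lupu, Sabot and Tarr\`es \cite{LST}, and on finite-variance Galton-Watson trees with constant initial weights by Andriopoulos \cite{And}. The work closest to this paper is that of Andriopoulos and Archer \cite{AA}. Let $\xi$ be a critical aperiodic offspring law in the domain of attraction of a $\gamma$-stable law, $\gamma\in(1,2]$, with norming sequence $a_n$. Let $T_n$ be a $\xi$-Galton-Watson tree conditioned to have $n$ vertices, and put
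\[
\ell_n=n/a_n,\qquad t_n=2n\ell_n .
\]
Then $\ell_n^{-1}T_n$ converges to the stable tree $\Tc$. Write $|x|$ for the distance from $x$ to the root $O$. Theorem 1.1 of \cite{AA} states that if the edge from $x$ to its parent has initial weight $\ell_n^{1-\alpha}(|x|+\ell_n)^\alpha$ with $\alpha\le1$, then on the time scale $t_n$ the LERRW converges to a diffusion in a random potential on $\Tc$.

The shift by $\ell_n$ makes all the weights comparable to $\ell_n$, so the singularity of the power law at the root is not seen. For the weights $|x|^\alpha$ with $\alpha>1$, which make the walk on the infinite tree transient, the rescaled resistances degenerate, and \cite[Theorem 1.5]{AA} gives an upper bound on the displacement in place of a scaling limit.

Our aim is to remove both the shift and the restriction on $\alpha$. We give the edge from $x$ to its parent the initial weight
\begin{equation}\label{scheme}
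w(x)=\begin{cases}\ell_n^{1-\alpha}|x|^\alpha&\text{if }\alpha\le1,\\ |x|^\alpha&\text{if }\alpha\ge1.\end{cases}
\end{equation}
(The prefactor has to be dropped for $\alpha>1$. It would make the weights near the root polynomially small, and the walk would then stay on its first edge.) The outcome depends on two exponents,
\begin{equation}\label{theta}
d_w=\frac{2\gamma-1}{\gamma-1},\qquad
\theta=\begin{cases}1-\alpha&\text{if }\alpha<1,\\ \Delta&\text{if }\alpha=1,\\ 0&\text{if }\alpha>1.\end{cases}
\end{equation}
The first is the walk dimension of simple random walk on these trees \cite{Kes,CK}. The second describes the growth of the resistance from the root in the random environment of the LERRW.

\begin{theorem}\label{thm:main}
Let $\alpha\in\R$ and $\Delta>0$, and let $X^{(n)}$ be the LERRW on $T_n$ with initial weights \eqref{scheme}. Let $P_n$ be the law, given $T_n$, of $(X^{(n)}_{\lfloor t_nt\rfloor})_{t\ge0}$ as a process in $\ell_n^{-1}T_n$. There is a continuous process $X$ on $\Tc$, started at $O$ and with law $P$ given $\Tc$, such that
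\[
(\ell_n^{-1}T_n,\,P_n)\xrightarrow{(d)}(\Tc,\,P)
\]
jointly for the Gromov-Hausdorff topology and weak convergence in the Skorohod-$J_1$ topology.
\begin{enumerate}[(i)]
\item If $\theta<d_w$, then $X$ is the process described in Section \ref{sec:candidate}, and it spends zero time at $O$. If $\alpha>1$, its law does not depend on $\Delta$ and it never returns to $O$.
\item If $\theta\ge d_w$, then $X\equiv O$. No other time scale gives a non-constant limit: if $t_n'\to\infty$ and $(\ell_n^{-1}|X^{(n)}_{\lfloor t_n't\rfloor}|)_{t\ge0}$ converges in distribution for the $J_1$ topology, then the limit is identically zero.
\end{enumerate}
\end{theorem}

The joint convergence is made precise in Section \ref{sec:stable}. For $\alpha\ge1$ the weights \eqref{scheme} do not depend on $n$, so one can also rescale a single walk on a single infinite tree. Let $\Ti$ be Kesten's tree and $\Tg$ the infinite stable tree.

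\begin{theorem}[Critical and transient regimes $\alpha\ge1$]\label{thm:kesten}
Let $\alpha\ge1$ and let $Y$ be the LERRW on $\Ti$ with initial weights $|x|^\alpha$. Then Theorem \ref{thm:main} holds with $\Ti,\Tg,Y$ in place of $T_n,\Tc,X^{(n)}$, the trees converging locally. If $\alpha>1$, or if $\alpha=1$ and $\Delta<d_w$, then $|X|$ (averaged over the tree) is self-similar with index $1/d_w$, and $\ell_n^{-1}|Y_{\lfloor t_n\rfloor}|$ converges in distribution to a random variable in $(0,\infty)$. In particular, in these cases
\[
\frac{\log|Y_m|}{\log m}\longrightarrow\frac{\gamma-1}{2\gamma-1}\qquad\text{in probability.}
\]
\end{theorem}

The value $\Delta=d_w$ already appears in the long-time behaviour of the diffusion of \cite[Theorem 1.4]{AA}, and Takei \cite{Tak} found the corresponding value $\Delta=2$ on the half-line. For recent work on inhomogeneous weights see \cite{HSW}, on almost sure bounds on the half-line, and \cite{CNT}, on recurrence on trees of polynomial growth. Our results concern convergence in distribution, and we do not prove almost sure bounds.

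Both theorems rest on an invariance principle in which the trees and the weights are arbitrary. Initial weights $w$ on a finite tree define a metric $r$, in which an edge $e$ has length $1/w(e)$, and a measure $\hat w(x)=\sum_{e\ni x}w(e)$.

\begin{theorem}[General trees]\label{thm:general}
Let $T_n$ be any finite rooted trees, with initial weights $w_n$ and reinforcement parameters $\Delta_n\to\Delta\in[0,\infty)$, and let $t_n$ be any positive numbers. Suppose that
\[
(T_n,r_n,t_n^{-1}\hat w_n,O_n)\longrightarrow(\T,r,m,O)
\]
in the pointed Gromov-Hausdorff-Prokhorov (GHP) topology, where $\T$ is a compact real tree with more than one point and $m$ has full support. Then the rescaled LERRW $(X^{(n)}_{\lfloor t_nt\rfloor})_{t\ge0}$ converges in distribution to a continuous process on $\T$ whose law depends only on $(\T,r,m,O)$ and $\Delta$.
\end{theorem}

This is the hypothesis under which the \textit{unreinforced} walk converges by \cite{ALW,Cr18}, so reinforcement requires no further assumption. The theorem contains \cite[Theorem 1.1]{AA}, since the shifted weights are $\ell_n$ times a positive continuous function of the rescaled height. Together with \cite{ANS}, it also gives the scaling limit of the LERRW with constant weights $N^{d/2}$ on the uniform spanning tree of the torus $(\mathbb Z/N\mathbb Z)^d$, $d\ge5$. High-dimensional spanning trees are among the examples that motivated \cite{AA}.

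\begin{remark}
The proofs in \cite{And,AA} show that the \emph{random} electrical networks representing the LERRW converge in the GHP topology. This is false in the generality of Theorem \ref{thm:general}. Take a path with $n$ edges, attach $N_n$ leaves to each vertex, and let all weights equal $n$. The hypothesis holds with $\T=[0,1]$, but if $N_n$ grows fast enough then the largest random edge resistance tends to infinity. The limiting potential can be unbounded too, for instance when $\T$ consists of $\lceil e^{k^2}\rceil$ segments of length $1/k$, for each $k\ge1$, glued at the root.
\end{remark}

We therefore avoid uniform control of the environment. We approximate by subtrees with finitely many leaves, as Croydon \cite{Cr08} did for simple random walk, and bound the errors by sums over the tree whose expectations involve only four moments of the conductances. For Theorems \ref{thm:main} and \ref{thm:kesten} we cut out a neighbourhood of the root and apply Theorem \ref{thm:general} to the rest. The time spent in that neighbourhood is governed by a tree analogue of the integral in Feller's boundary test, and this is small exactly when $\theta<d_w$.

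The following notation is used throughout.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$w,\ r,\ \hat w$ & initial weights, and the metric and measure they define\\
$c,\ R,\ \hat c$ & conductances, and the metric and measure they define\\
$V$ & random potential, see \eqref{env}\\
$b_k,\ T[i,j]$ & spine vertex at height $k$, and the part of the tree between $b_i$ and $b_j$\\
$v(h)$ & typical volume of a ball of radius $h$ in $\Ti$, see \eqref{vfacts}\\
$\tau_b$ & hitting time of $b$\\
$\Pt_x,\ \Et_x$ & law and expectation of a walk from $x$, given the conductances\\
$\Pb,\ \E$ & probability and expectation over all the randomness\\
\hline
\end{tabular}
\end{center}

\subsection{Organisation}
Section \ref{sec:prelim} collects what we need about topologies and random trees. Section \ref{sec:rwre} contains two estimates for walks among conductances, the representation of the LERRW, and the definition of the limit. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Sections \ref{sec:deloc} and \ref{sec:loc} prove Theorems \ref{thm:main} and \ref{thm:kesten} for $\theta<d_w$ and $\theta\ge d_w$ respectively. Moment computations are in the appendix.

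\section{Preliminaries}\label{sec:prelim}

In a rooted tree, $[x,y]$ is the path from $x$ to $y$, we write $x\preceq y$ if $x\in[O,y]$, and $x\wedge y$ is the last common ancestor. The set of descendants of $x$, including $x$, is $T(x)$. In a discrete tree, $\pa x$ is the parent of $x$, and the edge $\{\pa x,x\}$ is labelled by $x$. The constant $C$ may change from line to line.

Random variables $U_{n,k}$ are called \textit{negligible} if $\lim_{k\to\infty}\limsup_{n\to\infty}\Pb(|U_{n,k}|>\eta)=0$ for all $\eta>0$. We use the same word when $k\to\infty$ is replaced by another limit, such as $\eps\downarrow0$.

\subsection{Convergence of spaces and processes}
Let $(F,d_F)$ be a complete separable metric space.

\begin{defn}
Let $(S_n,r_n,m_n,O_n)$, $n\le\infty$, be rooted compact metric spaces with finite measures, each a topological subspace of $F$. They \emph{converge inside $F$} if $S_n\to S_\infty$ in the Hausdorff distance, $m_n\to m_\infty$ weakly, $O_n\to O_\infty$, and $r_n(x_n,y_n)\to r_\infty(x,y)$ whenever $x_n,y_n\in S_n$ converge to $x,y$.
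\end{defn}

Pointed GHP convergence is equivalent to convergence inside some $F$. By compactness, under convergence inside $F$ we have $r_n(x_n,y_n)\to0$ if and only if $d_F(x_n,y_n)\to0$.

A tree with a metric $R$ and a finite measure $\nu$ of full support has an associated Markov process. On a finite tree it jumps from $x$ to a neighbour $y$ at rate $1/(R(x,y)\nu(x))$. On a compact real tree it is the diffusion given by the resistance form of $R$ on $L^2(\nu)$, which we call Brownian motion. We use the following compact case of \cite[Theorems 1.2 and 7.1]{Cr18}, in which the spatial maps are the inclusions into $F$.

\begin{theorem}[Croydon]\label{thm:croydon}
If finite trees or compact real trees $(S_n,R_n,\nu_n,O_n)$ converge inside $F$ to a compact real tree, and all the measures, including the limit, have full support, then the associated processes started at the roots converge in distribution in the $J_1$ topology on paths in $F$.
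\end{theorem}

For c\`adl\`ag paths in $F$ let $\varrho(y,y')=\sum_{j\ge1}2^{-j}(1\wedge\sup_{s\le j}d_F(y_s,y'_s))$. For two laws on paths let $\D(P,P')$ be the infimum of $\E\varrho$ over their couplings. If $P$ is carried by continuous paths, then $\D(P_n,P)\to0$ is equivalent to weak $J_1$ convergence, by Skorohod's representation. The laws on continuous paths form a complete separable space for $\D$. We call a sequence of processes $Y^n$ \textit{equicontinuous} if, for each $t$, $\sup\{d_F(Y^n_s,Y^n_u):s,u\le t,\ |s-u|\le\eta\}$ is negligible as $\eta\downarrow0$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}[(i)]
\item Let $Y^n$ be equicontinuous, and let $A=A^{n,k}$ be continuous and non-decreasing with $A_0=0$. If $\sup_{s\le t}|A_s-s|$ and $\sup_{s\le t}d_F(Y^n_s,Y^{n,k}_{A_s})$ are negligible for all $t$, then so is $\varrho(Y^n,Y^{n,k})$.
\item Let $P_n,P_{n,k},P^k$ be possibly random laws, with $P^k$ carried by continuous paths. Suppose that $\D(P_{n,k},P^k)\to0$ in probability for each $k$, and that $\D(P_n,P_{n,k})$ is negligible. Then $P^k$ and $P_n$ converge in probability to the same law on continuous paths.
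\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\sup_{s\le t+1}|A_s-s|\le\eta<1$, then each $u\le t$ equals $A_s$ for some $s\le t+1$ with $|s-u|\le\eta$, and $d_F(Y^n_u,Y^{n,k}_u)\le d_F(Y^n_u,Y^n_s)+d_F(Y^n_s,Y^{n,k}_{A_s})$.

(ii) By the triangle inequality $(P^k)$ is Cauchy in probability, and $P_n$ converges to its limit.
\end{proof}

\subsection{Critical Galton-Watson trees}
We normalise $a_n$ so that a centred sum of $n$ independent $\xi$-variables, divided by $a_n$, converges to the law with Laplace transform $e^{\lambda^\gamma}$. The sequence $a_n$ is regularly varying with index $1/\gamma$. Let $f$ be the generating function of $\xi$ and $\varphi(u)=f(1-u)-(1-u)$. Then $\varphi$ is convex and regularly varying at $0$ with index $\gamma$, and $n\varphi(1/a_n)\to1$; see \cite[Chapter 8]{BGT}.

Let $q(h)$ be the probability that an unconditioned Galton-Watson tree $\mathsf T$ reaches generation $h$, and let $v(h)=h/q(h)$. Slack \cite[Lemma 2]{Sl} proved that $\varphi(q(h))/q(h)\sim1/((\gamma-1)h)$. Since $\varphi'(u)\le\varphi(2u)/u$ and $a_n\varphi(1/a_n)\sim1/\ell_n$, it follows that
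\begin{equation}\label{vfacts}
\varphi'(q(h))\le C/h,\qquad hv(h)\text{ is regularly varying with index }d_w,\qquad C^{-1}n\le v(\ell_n)\le Cn .
\end{equation}

Kesten's tree $\Ti$ has an infinite spine $O=b_0,b_1,\dots$. A spine vertex has $k$ children with probability $k\xi(k)$. A uniformly chosen one continues the spine, and the others are the roots of independent copies of $\mathsf T$. In $T_n$ we let $b_k$ be the vertex at height $k$ with $|T(b_k)|>n/2$, if there is one. In both trees, $T[i,j]$ is the subtree, rooted at $b_i$, of the descendants of $b_i$ that are not strict descendants of $b_j$, and $T[i,\infty]=T(b_i)$. Real indices are rounded down, and heights are always measured from $O$.

\begin{lemma}\label{lem:piece}
For integers $0\le i<j\le h$ there is an event $\mathcal A$ with $\Pb(\mathcal A^c)\le Cj/h$ on which $\Ti[i,j]$ has height at most $2h$, and such that $\E[\,|\Ti[i,j]|\,\one_{\mathcal A}]\le Cv(h)$.
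\end{lemma}
\begin{proof}
The number $\zeta$ of copies of $\mathsf T$ attached to $b_i,\dots,b_{j-1}$ has generating function $(f')^{j-i}$. The probability that one of them reaches its generation $h$ is therefore
\[
\E[1-(1-q(h))^\zeta]\le j\varphi'(q(h))\le Cj/h .
\]
The integrand is at least $1-e^{-1}$ when $\zeta>1/q(h)$, so this event also has probability at most $Cj/h$. Let $\mathcal A$ be the event that neither occurs. Each generation of $\mathsf T$ has mean size one, so the expected size on $\mathcal A$ is at most $j+1+h/q(h)$.
\end{proof}

The next lemma is the usual computation behind the local convergence of $T_n$ to $\Ti$.

\begin{lemma}\label{lem:ac}
For all large $n$, all $k$ and every set $\mathcal B$ of finite plane trees with a marked vertex,
\[
\Pb\big(b_k\text{ exists and }(T_n[0,k],b_k)\in\mathcal B\big)\le C\,\Pb\big((\Ti[0,k],b_k)\in\mathcal B\big).
\]
\end{lemma}
\begin{proof}
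Let $\mathsf t$ have a marked leaf $u$ at height $k$. In $\Ti$, the pair $(\mathsf t,u)$ has probability $\prod_{x\in\mathsf t\setminus\{u\}}\xi(k_x)$, where $k_x$ is the number of children of $x$. Put $j=n-|\mathsf t|+1$. In $T_n$ the probability is the same product multiplied by $\one\{j>n/2\}\Pb(|\mathsf T|=j)/\Pb(|\mathsf T|=n)$. This factor is bounded, because $ja_j\Pb(|\mathsf T|=j)$ has a positive finite limit by the Otter-Dwass formula and the local limit theorem.
\end{proof}

\subsection{Stable trees}\label{sec:stable}
Let $H_n$ be the contour function of $T_n$, with heights divided by $\ell_n$ and time rescaled to $[0,1]$. By \cite[Theorem 3.1]{Du03}, $H_n$ converges in distribution, uniformly, to a continuous function $H$ that is positive on $(0,1)$ and codes $\Tc$.

For $\Ti$, let $H_n$ be the left contour function on $t\le0$ and the right one on $t\ge0$, with heights divided by $\ell_n$ and time by $2n$. By \cite[Theorem 1.5]{Du09}, $H_n$ converges in distribution, locally uniformly, to a continuous function $H$ that tends to infinity at $\pm\infty$ and codes $\Tg$. (The hypotheses there follow from \eqref{vfacts} and the regular variation of $\varphi$, since the numbers of children on the two sides of the spine have generating function $(f(s)-f(s'))/(s-s')$.) The limit trees carry the image $\mu$ of Lebesgue measure.

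In its first $u$ steps a contour visits at least $u/2$ edges, and the time $H_n$ needs to reach level $1$ is bounded away from zero in probability. By regular variation, this gives
\begin{equation}\label{ball}
\lim_{\eta\downarrow0}\limsup_{h\to\infty}\Pb\big(\#\{x\in\Ti:0<|x|\le h/2\}\le\eta v(h)\big)=0 .
\end{equation}

To put all the trees in one space, regard time as a circle $\mathbb S$: either $[0,1]$ with its ends identified, or $\R\cup\{\infty\}$. The tree coded by $H$ has distance $d_H(s,t)=H(s)+H(t)-2\min H$, the minimum being over the arc from $s$ to $t$ that does not cross $0$. The map $t\mapsto d_H(t,\cdot)-H(\cdot)$ embeds this tree isometrically in $F=C(\mathbb S)$, and the height of a point is its norm. We embed the rescaled discrete trees in the same way.

By Lemma \ref{lem:piece}, $|\Ti[0,L\ell_n]|/n$ is tight for each $L$. The convergence of $H_n$ is therefore uniform on $\mathbb S$ in both cases, if the range $[0,\infty]$ is given a compact metric. We couple the trees (using a copy of $\Ti$ for each $n$) so that it holds almost surely. \textit{The convergence in Theorems \ref{thm:main} and \ref{thm:kesten} means that $\D(P_n,P)\to0$ in probability in this coupling.}

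The spine of $\Tc$ is the ancestral line of time $1/2$, up to the height $h_*$ at which the mass above it ceases to exceed $1/2$. Since $H>0$ on $(0,1)$, we have $h_*>0$. The spine of $\Tg$ is the ancestral line of time $\infty$. Pieces $\T[\eps,L]$ are defined as in the discrete case.

\begin{lemma}\label{lem:conv}
There is a deterministic set $\mathcal G\subset(0,\infty)$ of full Lebesgue measure such that the following holds almost surely for each $\eps<L$ in $\mathcal G$. With the metric divided by $\ell_n$ and the degree measure divided by $2n$, the tree $\Ti[\eps\ell_n,L\ell_n]$ converges inside $F$ to $\Tg[\eps,L]$. If $\eps<h_*$, then $b_{\eps\ell_n}$ exists in $T_n$ for large $n$, and $T_n[\eps\ell_n,\infty]$ converges to $\Tc[\eps,\infty]$. The limit measures have full support.

Moreover, in both trees the height of $T[0,\eps\ell_n]$, divided by $\ell_n$, is negligible as $\eps\downarrow0$.
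\end{lemma}
\begin{proof}
The descendants of the spine point at height $u$ are coded by the maximal arc around $1/2$, or around $\infty$, on which $H\ge u$. The endpoints of this arc are monotone in $u$. By Fubini's theorem they are almost surely continuous at $u$ for each $u$ in a deterministic set $\mathcal G$ of full measure. At a continuity point they are the limits of the corresponding endpoints for $H_n$. Each piece is the image of one or two non-degenerate intervals with such endpoints, and its measure is the image of Lebesgue measure, up to a displacement of one edge in the discrete case. The convergence and the full support follow. The last assertion follows from Lemmas \ref{lem:piece} and \ref{lem:ac}.
\end{proof}

\section{The LERRW as a random walk in random environment}\label{sec:rwre}

\subsection{Random walk among conductances}
Let $T$ be a finite tree with conductances $c$, and let $R$ be the metric in which an edge $e$ has length $1/c(e)$. The \textit{$c$-walk} is the discrete-time chain that chooses edges with probability proportional to $c$. For a positive measure $\nu$, the \textit{$(c,\nu)$-walk} is the continuous-time process associated with $(T,R,\nu)$. Its generator $\mathcal L$ is given by $\nu(x)\mathcal Lu(x)=\sum_{y\sim x}c(\{x,y\})(u(y)-u(x))$. If $z$ is the branch point of $x,y,b$, the classical formula for the Green function reads
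\begin{equation}\label{green}
\Et_x[\text{time spent at }y\text{ before }\tau_b]=\nu(y)R(z,b).
\end{equation}
It also holds for the $c$-walk, with $\nu=\hat c$.

The first lemma is a variant of \cite[Lemma 4.2]{Cr18} in which the radius of a ball is replaced by an average distance.

\begin{lemma}\label{lem:hit}
Let $a\ne b$, and let $A$ be a non-empty set of vertices $x$ with $a\in[x,b]$. For the $(c,\nu)$-walk, and for the $c$-walk with $\nu=\hat c$, we have for all $s>0$
\[
\Pt_a(\tau_b\le s)\le\frac{e}{R(a,b)\,\nu(A)}\Big(s+\sum_{x\in A}R(a,x)\nu(x)\Big).
\]
\end{lemma}
\begin{proof}
Let $u(x)=\Et_xe^{-\tau_b/s}$ in continuous time and $u(x)=\Et_x(1+1/s)^{-\tau_b}$ in discrete time. In both cases $\mathcal Lu=u/s$ away from $b$, and $\Pt_a(\tau_b\le s)\le eu(a)$. Let $y$ be the neighbour of $x$ in the direction of $b$. Summing $\nu\mathcal Lu$ over $D_x=\{z:x\in[z,b]\}$ gives
\[
c(\{x,y\})(u(y)-u(x))=J_x,\qquad\text{where } J_x=s^{-1}\sum_{z\in D_x}u(z)\nu(z).
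\]
Along $[a,b]$ we have $J_x\ge J_a$, so $J_aR(a,b)\le u(b)-u(a)\le1$. In $D_a$ we have $J_x\le J_a$, so $u(a)\le u(x)+J_aR(a,x)$. Summing the last inequality over $A$ gives $\nu(A)u(a)\le J_a(s+\sum_{x\in A}R(a,x)\nu(x))$.
\end{proof}

Now let $S\ni O$ be a subtree, $\pi:T\to S$ the nearest-point projection, and $\tilde\nu$ any positive measure on $S$. Let $Z$ be the $(c,\nu)$-walk from $O$, and put
\[
L_t(x)=\frac1{\nu(x)}\int_0^t\one\{Z_s=x\}\,ds,\qquad A_t=\sum_{y\in S}\tilde\nu(y)L_t(y).
\]
An excursion from $S$ returns to the vertex it left from. Hence $\pi(Z_t)=\tilde Z_{A_t}$, where $\tilde Z$ is a $(c,\tilde\nu)$-walk on $S$.

\begin{lemma}\label{lem:clock}
For all $t>0$ we have $\Et_O\sup_{s\le t}|A_s-s|\le G\|\tilde\nu-\pi_*\nu\|_1+(8G\mathcal E)^{1/2}$, where
\[
G=\frac1{\nu(T)}\Big(t+\sum_{x\in T}R(O,x)\nu(x)\Big),\qquad \mathcal E=\sum_{x\notin S}\frac{\nu(T(x))^2}{c(x)} .
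\]
\end{lemma}
\begin{proof}
Reversibility and the strong Markov property give $\Et_OL_t(x)=\Et_xL_t(O)\le\Et_OL_t(O)$. Splitting at $\tau_x$ and using \eqref{green} gives $\Et_OL_t(O)\le R(O,x)+\Et_xL_t(O)=R(O,x)+\Et_OL_t(x)$. Summing this against $\nu$, we obtain $\Et_OL_t(O)\le G$. Thus $\Et_OL_t(x)\le G$ for every $x$, and replacing $\tilde\nu$ by $\pi_*\nu$ costs at most $G\|\tilde\nu-\pi_*\nu\|_1$.

Assume then that $\tilde\nu=\pi_*\nu$. Let $h(x)=\sum_{z\preceq x,\,z\notin S}\nu(T(z))/c(z)$. Then $\nu\mathcal Lh=-\nu$ outside $S$ and $\nu\mathcal Lh=\pi_*\nu-\nu$ on $S$. It follows that $M_s=h(Z_s)+s-A_s$ is a martingale started at $0$, and
\[
\Et_OM_t^2=\sum_x\Et_OL_t(x)\sum_{y\sim x}c(\{x,y\})(h(y)-h(x))^2\le2G\mathcal E .
\]
We have $s-A_s\le M_s$, with equality when $Z_s\in S$. During an excursion from $S$ that starts at time $u$, the function $s-A_s$ increases from the value $M_{u-}$. Therefore $\sup_{s\le t}|A_s-s|\le\sup_{s\le t}|M_s|$, and Doob's inequality finishes the proof.
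\end{proof}

\subsection{Representation of the LERRW}
Given initial weights $w$ and the parameter $\Delta$, put $\rho(x)=\Delta/w(x)$. For $x\ne O$, let $W_x$ and $W'_x$ be gamma variables with shapes $1/(2\rho(x))$ and $1/(2\rho(x))+1/2$, all independent. Define
\begin{equation}\label{env}
g_x=2\rho(x)W_x,\qquad V(x)=\sum_{O\prec z\preceq x}\log\frac{W'_z}{W_z},\qquad c(x)=w(x)\,g_x\,e^{-V(\pa x)} .
\end{equation}
At a vertex $z\ne O$, the conductances of the edges to the parent and to the children $x$ are proportional to $W_z'$ and $W_x$. At the root they are proportional to the $W_x$. These are the independent Dirichlet transition probabilities of \cite[Lemma 2]{Pem}, so \textit{the LERRW has the law of the $c$-walk averaged over $c$}.

Let $S$ be a subtree of a finite tree, rooted at its lowest vertex $o$. The \textit{trace} of a walk on $S$ consists of its steps along edges of $S$. The trace of the $c$-walk is the $c$-walk on $S$, and on $S$ the conductances $e^{V(o)}c$ are again of the form \eqref{env}. Hence \textit{the trace of the LERRW is the LERRW on $S$ with the same initial weights}.

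We use the word \textit{ratio} for any of
\[
c(x)/w(x),\qquad \hat c(A)/\hat w(A),\qquad R(x,y)/r(x,y),
\]
where $A$ is a non-empty set of vertices and $x\neq y$, and for the inverse of any of these.

\begin{lemma}\label{lem:ratio}
Let $T$ be a finite tree with $\max\rho\le1/16$ and $\Delta r(O,x)\le D$ for all $x$. Then a product of at most four ratios has expectation at most $C$, and for all vertices $x,y$,
\[
\E\big|\hat c(x)/\hat w(x)-e^{-V(y)}\big|\le C\big(\Delta r(x,y)+\max\rho\big)^{1/2}.
\]
Here $C$ depends only on $D$.
\end{lemma}
\begin{proof}
Put $\chi(z)=c(z)/w(z)$. By independence along a branch and Lemma \ref{lem:gamma}, $\E\chi(z)^{\pm4}$ and $\E e^{\pm4V(y)}$ are bounded. Now $\hat c(A)/\hat w(A)$ is a convex combination of the $\chi(z)$, and $R(x,y)/r(x,y)$ is a convex combination of the $\chi(z)^{-1}$. Jensen's inequality for $u\mapsto u^{\pm4}$ bounds the fourth moment of every ratio, and H\"older's inequality gives the first claim.

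Let $z$ be an edge incident to $x$. By Lemma \ref{lem:gamma}, $\log\chi(z)+V(y)=\log g_z+V(y)-V(\pa z)$ has second moment at most $C(\Delta r(x,y)+\max\rho)$. Apply $|e^a-e^b|\le(e^a+e^b)|a-b|$ and the Cauchy-Schwarz inequality, and average over $z$.
\end{proof}

\subsection{The limit process}\label{sec:candidate}
Let $(\T,r,m,O)$ be a compact real tree with a finite measure of full support, let $\lambda$ be its length measure, and let $\Delta\ge0$. Let $V$ be the Gaussian process on $\T$ with
\[
\E V(x)=\Delta r(O,x),\qquad \mathrm{Cov}(V(x),V(y))=4\Delta r(O,x\wedge y).
\]
Suppose first that $V$ has a continuous version, and set
\begin{equation}\label{lrm}
R(x,y)=\int_{[x,y]}e^{V}d\lambda,\qquad \nu=e^{-V}m .
\end{equation}
The \textit{linearly reinforced motion} (LRM) is the Brownian motion on $(\T,R,\nu)$ started at $O$, averaged over $V$. The name is from \cite{LST}, and the construction is that of \cite{And,AA}.

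In general, take a dense sequence $z_1\ne O,z_2,\dots$ in $\T$. Let $\mathcal S^k=\bigcup_{i\le k}[O,z_i]$, with projection $\pi^k$. On $\mathcal S^k$ the process $V$ has a continuous version, and $\pi^k_*m$ has full support because $\pi^k$ is continuous and onto. Let $X^k$ be the LRM on $(\mathcal S^k,r,\pi^k_*m,O)$. The limit in Theorem \ref{thm:general}, which we also call the LRM, will be the limit in distribution of $X^k$. When $V$ is continuous on $\T$, the two definitions agree by Theorem \ref{thm:croydon}.

For the stable trees, equip $\Tc[\eps,\infty]$ or $\Tg[\eps,L]$ with
\begin{equation}\label{data}
r(x,y)=\int_{[x,y]}|z|^{-\alpha}dz,\qquad m(dx)=|x|^\alpha\mu(dx),\qquad\text{and the parameter }\Delta\one\{\alpha\le1\},
\end{equation}
where $dz$ is the length measure of the stable tree. These pieces have finite box dimension, as stable height processes are H\"older continuous \cite{DLG}, so $V$ is continuous by Dudley's criterion. The process $X$ in part (i) of Theorem \ref{thm:main} is the limit of the LRM on $\Tc[\eps,\infty]$ as $\eps\downarrow0$ in $\mathcal G$. On $\Tg$ we let $\eps\downarrow0$ and then $L\to\infty$. We prove in Section \ref{sec:deloc} that these limits exist. For $\alpha>1$ we have $V=0$, and $X$ is the diffusion with conductance $|x|^\alpha$ entering from the root, which lies at infinite resistance from every other point.

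\section{Scaling limit on general trees}\label{sec:general}

In this section $T_n$ and $t_n$ are as in Theorem \ref{thm:general}, and $m_n=t_n^{-1}\hat w_n$. We assume that the trees converge inside a given space $F$, and prove convergence of the walks in $F$.

The largest edge length $\delta_n=\max1/w_n$ tends to zero. Otherwise, along a subsequence, the two sides of a long edge would converge to compact sets at positive distance that cover the connected set $\T$. It follows that $t_n\ge2/(\delta_nm_n(T_n))\to\infty$, and that Lemma \ref{lem:ratio} applies to $T_n$ for all large $n$, with one value of $D$. By compactness and the full support of $m$,
\begin{equation}\label{mass}
\liminf_{n\to\infty}\min_{a\in T_n}m_n(\{x:r_n(a,x)<\eta\})>0\qquad\text{for all }\eta>0 .
\end{equation}
Let $c_n,V_n$ be given by \eqref{env}, let $\nu_n=t_n^{-1}\hat c_n$, and let $Z^n$ be the $(c_n,\nu_n)$-walk from $O_n$. Thus $Z^n$ makes the steps of the LERRW at the times of an independent Poisson process of rate $t_n$.

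\subsection{Tightness}
\begin{prop}\label{prop:tight}
The sequence $Z^n$ is equicontinuous.
\end{prop}
\begin{proof}
Let $\delta_n\le\eta<\eps$, and let $a,b\in T_n$ satisfy $r_n(a,b)\ge4\eps$. Let $A$ be the open ball of radius $\eta$ about $a$, and let $a'$ be the first vertex of $[a,b]$ outside $A$. Then $r_n(a',b)\ge2\eps$, and every $x\in A$ satisfies $a'\in[x,b]$ and $r_n(a',x)\le3\eta$. A walk from $a$ visits $a'$ before $b$, so Lemmas \ref{lem:hit} and \ref{lem:ratio} give
\begin{equation}\label{cross}
\E\Pt_a(\tau_b\le s)\le\E\Pt_{a'}(\tau_b\le s)\le\frac C\eps\Big(\frac s{m_n(A)}+\eta\Big).
\end{equation}

Choose $\eps$-nets of $T_n$ whose sizes are bounded in $n$. For each ordered pair $(x',y')$ of net points with $r_n(x',y')\ge8\eps$, fix $a,b\in[x',y']$ with $r_n(x',a)$ and $r_n(b,y')$ in $(\eps,2\eps]$. Any path $[x,y]$ of length at least $10\eps$ passes through $a$ and then $b$ for one of these pairs. Hence
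\[
\max_x\Pt_x\Big(\sup_{u\le s}r_n(x,Z^n_u)\ge10\eps\Big)\le\sum_{(a,b)}\Pt_a(\tau_b\le s).
\]
The number of terms is bounded. By \eqref{mass} and \eqref{cross}, the expectation of the sum tends to zero as $n\to\infty$, then $s\downarrow0$, then $\eta\downarrow0$. With the strong Markov property, applied given the conductances, this verifies Aldous's tightness criterion \cite[Chapter 16]{Kal}. The processes stay in a compact subset of $F$ and their jumps tend to zero uniformly, so they are equicontinuous.
\end{proof}

\subsection{Subtrees with finitely many leaves}
Choose $z_i^n\in T_n$ with $z_i^n\to z_i$. Let $S_n^k=\bigcup_{i\le k}[O_n,z_i^n]$, with projection $\pi_n^k$, and put
\[
\tilde\nu_n^k=e^{-V_n}\,(\pi_n^k)_*m_n .
\]
This measure involves only the environment on $S_n^k$. Let $Z^{n,k}$ be the $(c_n,\tilde\nu_n^k)$-walk on $S_n^k$.

\begin{prop}\label{prop:finite}
For each $k$, $Z^{n,k}$ converges in distribution to $X^k$.
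\end{prop}
\begin{proof}
Points on a path, and branch points, are determined by their distances to the endpoints. Since $\delta_n\to0$, it follows that $S_n^k\to\mathcal S^k$, and that $\pi_n^k(x_n)\to\pi^k(x)$ whenever $x_n\to x$. Thus $(\pi_n^k)_*m_n\to\pi^k_*m$ weakly.

The increments of $V_n$ across different edges are independent. By Lemma \ref{lem:gamma}, the increment across $x$ has mean $(1+o(1))\rho(x)$, variance $(4+o(1))\rho(x)$ and fourth moment $O(\rho(x)^2)$, uniformly in $x$. Moreover $\sum_{x\in S^k_n}\rho(x)^2\le kD\Delta_n\delta_n\to0$. By the functional central limit theorem under Lyapunov's condition, the restrictions of $V_n$ to the $k$ paths $[O_n,z_i^n]$, parametrised by length, converge jointly and uniformly to those of $V$. Likewise $\E\sum_{x\in S_n^k}(g_x-1)^4\to0$.

By Skorohod's representation we may assume that, almost surely, $\max_{x\in S_n^k}|g_x-1|\to0$ and $V_n(x_n)\to V(x)$ whenever $x_n\in S_n^k$ converges to $x$. Then $\tilde\nu_n^k\to e^{-V}\pi^k_*m$, and the resistances $\sum_z e^{V_n(\pa z)}/(g_zw_n(z))$ along paths are Riemann sums for the integral in \eqref{lrm}. So $(S_n^k,R_n,\tilde\nu_n^k,O_n)$ converges inside $F$ to $(\mathcal S^k,R,e^{-V}\pi^k_*m,O)$. Apply Theorem \ref{thm:croydon} and average over the environment.
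\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
\begin{proof}
Let $\eps_{n,k}=\max_xr_n(x,S_n^k)$. Since $(z_i)$ is dense, $\lim_k\limsup_n\eps_{n,k}=0$. Couple the walks so that $\pi_n^k(Z^n_t)=Z^{n,k}_{A_t}$, and consider the quantities in Lemma \ref{lem:clock}. Lemma \ref{lem:ratio} gives $\E G\le C(t+1)$ and
\begin{align*}
\E\|\tilde\nu_n^k-(\pi_n^k)_*\nu_n\|_1&\le\sum_xm_n(x)\,\E\Big|\frac{\hat c_n(x)}{\hat w_n(x)}-e^{-V_n(\pi_n^kx)}\Big|\le C(\eps_{n,k}+\delta_n)^{1/2},\\
\E\mathcal E&\le C\sum_{x\notin S_n^k}\frac{m_n(T(x))^2}{w_n(x)}\le Cm_n(T_n)\sum_ym_n(y)\,r_n(y,S_n^k)\le C\eps_{n,k}.
\end{align*}
So $G$ is tight and the other two quantities are negligible. By Lemma \ref{lem:clock}, $\sup_{s\le t}|A_s-s|$ is negligible. Also $r_n(Z^n_s,Z^{n,k}_{A_s})\le\eps_{n,k}$ for all $s$.

Propositions \ref{prop:tight} and \ref{prop:finite} and Lemma \ref{lem:approx} now show that $X^k$ and $Z^n$ converge in distribution to the same continuous process. As the limit of $Z^n$, it does not depend on $(z_i)$. As the limit of $X^k$, it does not depend on $(T_n)$. Finally, since $t_n\to\infty$, the law of large numbers for the Poisson process and Lemma \ref{lem:approx}(i) transfer the convergence to $(X^{(n)}_{\lfloor t_nt\rfloor})_{t\ge0}$.
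\end{proof}

\section{Delocalised regime: $\theta<d_w$}\label{sec:deloc}

We return to Galton-Watson trees with the weights \eqref{scheme}, and write $w(h)$ for the weight at height $h$. For every $\alpha$,
\begin{equation}\label{rhoh}
\rho(h)=\Delta/w(h)\le\Delta/h\qquad\text{for }1\le h\le\ell_n .
\end{equation}
In this section and the next, $\delta\in(0,1]$ and $K=\lfloor\delta\ell_n\rfloor$. For fixed $\delta$, \eqref{vfacts} shows that $Kv(K)$ is comparable to $t_n$.

\subsection{Time spent near the root}
Let $c[i,j]$ be the total conductance of the edges of $T[i,j]$. For $k\le K$ put
\[
\I(k,K)=\sum_{i<k}c[i,i+1]\,R(b_i,b_K).
\]
By \eqref{green}, a $c$-walk started on the spine below $b_K$ makes on average at most $2\I(k,K)$ steps in $T[0,k]$ before it hits $b_K$.

\begin{prop}\label{prop:feller}
Let $\theta<d_w$ and fix $\delta$. On $\Ti$ with the weights \eqref{scheme}, $\I(\lfloor\eps\ell_n\rfloor,K)/t_n$ is negligible as $\eps\downarrow0$.
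\end{prop}
\begin{proof}
Let $k=\lfloor\eps\ell_n\rfloor$ with $\eps<\delta/4$. Fix $\eta>0$ with $\theta+4\eta<d_w$, and a power of two $i_0\ge16\Delta\vee1$. Let $I$ range over the powers of two in $[i_0,k)$, and define
\[
M_I=e^{V(b_I)}\sum_{\substack{x\text{ edge of }\Ti[I,2I]\\|x|\le\ell_n}}c(x),\qquad R_I=e^{-V(b_I)}R(b_I,b_K).
\]
By Lemma \ref{lem:piece}, with probability at least $1-C\eps$ the tree $\Ti[0,k]$ has height at most $\ell_n$. On this event
\begin{equation}\label{split}
\I(k,K)\le\I(i_0,K)+\sum_IM_IR_I .
\end{equation}

\textbf{Step 1: volumes.} By \eqref{rhoh} and Lemma \ref{lem:gamma}, each edge $x$ in the sum defining $M_I$ satisfies
\[
\E[e^{V(b_I)}c(x)\mid\Ti]\le w(I)(|x|/I)^{C}.
\]
For $u\ge1$, apply Lemma \ref{lem:piece} to $\Ti[I,2I]$ with $h=\lceil2uI\rceil$. Then $\Pb(\mathcal A^c)\le C/u$, and Potter's bounds \cite[Theorem 1.5.6]{BGT} give $\E[M_I\one_{\mathcal A}]\le Cu^{C_1}w(I)v(I)$ for some constant $C_1$. Markov's inequality yields
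\begin{equation}\label{MI}
\Pb\big(M_I>u^{C_1+1}w(I)v(I)\big)\le C/u .
\end{equation}

\textbf{Step 2: resistances.} We claim that for some $p\in(0,1]$,
\begin{equation}\label{RI}
\E R_I^p\le C\Big(\frac I{w(I)}\Big(\frac KI\Big)^{\theta+\eta}\Big)^p .
\end{equation}
If $\alpha\ne1$, then $\sum_{h\le\ell_n}\rho(h)\le C$. Lemma \ref{lem:ratio}, applied to the path $[b_I,b_K]$, gives
\[
\E R_I\le C\sum_{I<h\le K}\frac1{w(h)}\le C\frac I{w(I)}\Big(\frac KI\Big)^\theta .
\]
If $\alpha=1$, let $J$ range over the powers of two in $[I,K)$, so that
\[
R_I\le\sum_Je^{V(b_J)-V(b_I)}\cdot e^{-V(b_J)}R(b_J,b_{2J}).
\]
The two factors in each term are independent. The second has bounded mean by Lemma \ref{lem:ratio}. By Lemma \ref{lem:gamma}, the first has $p$-th moment at most $C(J/I)^{(p+2p^2)\Delta}$. Choose $p\le1$ with $2p\Delta\le\eta$. Then \eqref{RI} follows from the subadditivity of $u\mapsto u^p$.

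\textbf{Step 3: summation.} By \eqref{MI}, \eqref{RI} and Potter's bounds, there is $\kappa>0$ such that, with probability at least $1-C(I/K)^\kappa$,
\[
M_IR_I\le Iv(I)(K/I)^{\theta+3\eta}\le CKv(K)(I/K)^{d_w-\theta-4\eta}.
\]
Summing over $I$, we get $\sum_IM_IR_I\le Ct_n(\eps/\delta)^{d_w-\theta-4\eta}$ with probability at least $1-C(\eps/\delta)^\kappa$.

For the first term in \eqref{split}, write
\[
\I(i_0,K)\le\frac{c[0,i_0]}{w(1)}\Big(w(1)R(O,b_{i_0})+e^{V(b_{i_0})}w(1)R_{i_0}\Big).
\]
The variables $c[0,i_0]/w(1)$, $w(1)R(O,b_{i_0})$ and $e^{V(b_{i_0})}$ are tight. Indeed, they depend on a finite tree whose law does not depend on $n$. On this tree the law of $(g,V)$ is fixed if $\alpha\ge1$, and $(g,V)\to(1,0)$ in probability if $\alpha<1$. So $\I(i_0,K)/K^{\theta+\eta}$ is tight by \eqref{RI}, and $K^{\theta+\eta}=o(t_n)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:kesten} when $\theta<d_w$}
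\begin{proof}
In Steps 1 to 4, $T$ is either $T_n$ or the finite tree $\Ti[0,L\ell_n]$, with $L>1$ in $\mathcal G$. Let $Y^n$ be the rescaled LERRW on $T$, as a process in $F$. For $\eps\in\mathcal G\cap(0,1)$, let $Y^{n,\eps}$ be its trace on $T[\eps\ell_n,\infty]$, rescaled in the same way. Write $P_n$ and $P_{n,\eps}$ for their laws given the trees. For $T_n$, we take the trace and its limit to be the constant path at $O$ when $\eps\ge h_*$, and do the same for the trace when $b_{\eps\ell_n}$ does not exist. The probability of these events tends to zero as $n\to\infty$ and then $\eps\downarrow0$, so they play no role below.

\textbf{Step 1: the traces converge.} The LERRW is unchanged if the weights and $\Delta$ are multiplied by a common factor. The trace is therefore a LERRW with weights $\ell_n(|x|/\ell_n)^\alpha$ and parameter $\Delta\ell_n^{-(\alpha-1)_+}\to\Delta\one\{\alpha\le1\}$. The function $u^\alpha$ is positive and continuous on $(0,\infty)$. So, by Lemma \ref{lem:conv}, the metric $r_n$ and the measure $t_n^{-1}\hat w_n$ of these weights almost surely converge inside $F$ to those in \eqref{data}. By Theorem \ref{thm:general}, $P_{n,\eps}$ converges almost surely to the law $P^\eps$ of the LRM with the data \eqref{data}.

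\textbf{Step 2: $Y^n$ is equicontinuous.} Let $t_nA_s$ be the number of steps made in $T[\eps\ell_n,\infty]$ by time $t_ns$, linearly interpolated. Then $Y^{n,\eps}_{A_s}$ is the projection of $Y^n_s$ onto this subtree, so $\sup_s\|Y^n_s-Y^{n,\eps}_{A_s}\|$ is negligible by Lemma \ref{lem:conv}. The function $A$ is $1$-Lipschitz, and $Y^{n,\eps}$ is equicontinuous for each $\eps$ by Step 1. The claim follows.

\textbf{Step 3: $Y^n$ converges.} Fix $\delta$ and $t$, let $\eps<\delta/4$, and put $b=b_K$ and $b'=b_{K/2}$. Let $\sigma_0=0$, let $\sigma_j'$ be the first visit to $b$ after $\sigma_j$, and let $\sigma_{j+1}$ be the first visit to $b'$ after $\sigma'_j$. The number $J_n$ of $j$ with $\sigma_j\le tt_n$ is tight by Step 2. Steps in $T[0,\eps\ell_n]$ occur only during the intervals $[\sigma_j,\sigma_j']$. Given the conductances, each such interval contains on average at most $2\I(\lfloor\eps\ell_n\rfloor,K)$ of them. Hence, for all $J$ and $\eta>0$,
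\[
\Pb(t-A_t>\eta)\le\Pb(b\text{ does not exist})+\Pb(J_n>J)+\E\Big[1\wedge\frac{2J\,\I(\lfloor\eps\ell_n\rfloor,K)}{\eta t_n};\ b\text{ exists}\Big].
\]
The last term depends only on $T[0,K]$ and its conductances. It vanishes as $n\to\infty$ and then $\eps\downarrow0$, by Proposition \ref{prop:feller} and, for $T_n$, Lemma \ref{lem:ac}. Now let $J\to\infty$ and $\delta\downarrow0$. We conclude that $\sup_{s\le t}|A_s-s|=t-A_t$ is negligible.

By Lemma \ref{lem:approx}(i), $\varrho(Y^n,Y^{n,\eps})$ is negligible. So is $\D(P_n,P_{n,\eps})$, which is at most its conditional expectation given the trees. By Lemma \ref{lem:approx}(ii), $P^\eps$ and $P_n$ converge in probability to the law $P$ of a continuous process $X$. Like $P^\eps$, this law is a function of the limit tree, and it does not depend on $\Delta$ if $\alpha>1$.

\textbf{Step 4: behaviour at the root.} For large $n$ we have $\int_0^t\one\{\|Y^n_s\|<\eps/2\}ds\le t-A_t$. The left side is a lower semicontinuous function of the path. Step 3 therefore shows that $X$ spends zero time at $O$.

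Let $\alpha>1$. During $[\sigma_j,\sigma_j']$, $j\ge1$, the walk hits $b_{\eps\ell_n}$ with probability $R(b',b)/R(b_{\eps\ell_n},b)$. By Lemma \ref{lem:ratio}, for large $n$ this has mean at most $C(\eps/\delta)^{\alpha-1}$. As $J_n$ is tight, the probability of a visit to $b_{\eps\ell_n}$ between the times $\tau_b$ and $tt_n$ vanishes as $n\to\infty$ and then $\eps\downarrow0$. Before $\tau_b$ the walk stays in $T[0,K]$, whose rescaled height is negligible as $\delta\downarrow0$. So for each $y>0$, the probability that $|X|$ exceeds $y$ and then falls below $\eps/2$ before time $t$ tends to zero with $\eps$. Since $X$ leaves $O$ immediately, $X_s\ne O$ for all $s>0$. This proves Theorem \ref{thm:main}(i).

\textbf{Step 5: the infinite tree.} Let $\alpha\ge1$. The walk $Y$ on $\Ti$ can be coupled to agree with the walk on $\Ti[0,L\ell_n]$ until it hits $b_{L\ell_n}$. By Step 2, $\tau_{b_{\ell_n}}/t_n$ is bounded away from zero in probability. The law of $Y$ does not depend on $n$, so we may use this with $Mn$ in place of $n$, for an integer $M\ge2$. If $L>M$, then $L\ell_n\ge\ell_{Mn}$ and $t_{Mn}\ge Mt_n$ for large $n$. It follows that $t_n/\tau_{b_{L\ell_n}}$ is negligible as $L\to\infty$. Lemma \ref{lem:approx}(ii) gives the convergence of $Y$, and the estimates of Step 4 carry over through the coupling.

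Finally, for $u>0$ we have $\ell_{\lfloor un\rfloor}/\ell_n\to u^{1-1/\gamma}$ and $t_{\lfloor un\rfloor}/t_n\to u^{2-1/\gamma}$. Comparing the limits along $n$ and $\lfloor un\rfloor$ shows that $|X|$ is self-similar with index $1/d_w$. Thus $\Pb(X_t=O)$ is the same for all $t>0$, and it is zero by Step 4. Given $m$, choose $n$ with $t_n/m\to1$. Then $|Y_m|/\ell_n$ converges in distribution to $|X_1|\in(0,\infty)$, and $\log\ell_n/\log m\to1/d_w$.
\end{proof}

\section{Localised regime: $\theta\ge d_w$}\label{sec:loc}

Here necessarily $\alpha\le1$. When $\theta=d_w$, each fixed dyadic range of heights holds the walk only for a time of order $t_n$, so we have to add up many of them.

\subsection{Exit time from a neighbourhood of the root}
\begin{prop}\label{prop:trap}
Let $\theta\ge d_w$ and fix $\delta$. For the LERRW on $\Ti$ with the weights \eqref{scheme}, $\tau_{b_K}/t_n\to\infty$ in probability.
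\end{prop}
\begin{proof}
Let $I_j=\lfloor2^{-j}K\rfloor$ and $y_j=b_{I_j}$. For $j\ge1$, let $A_j$ be the set of strict descendants of $y_j$ within distance $I_j/2$ of it. Their heights lie in $(I_j,I_{j-1})$, so the sets $A_j$ are disjoint. Only finitely many $j$ will be used as $n\to\infty$.

\textbf{Step 1: good scales.} Given $\Lambda\ge1$, call $j$ \textit{good} if
\[
\hat c(A_j)\ge\Lambda^{-1}e^{-V(y_j)}w(I_j)v(I_j)\qquad\text{and}\qquad\sum_{x\in A_j}R(y_j,x)\hat c(x)\le\Lambda\,\hat c(A_j)R(y_j,y_{j-1}).
\]
By \eqref{rhoh}, Lemma \ref{lem:ratio} applies for large $n$, with $D=2\Delta$, to the conductances $e^{V(y_j)}c$ on the descendants of $y_j$ of height at most $I_{j-1}$. We have $\hat w(A_j)\ge C^{-1}w(I_j)|A_j|$, and $r(y_j,x)\le r(y_j,y_{j-1})$ for $x\in A_j$. The descendants of $y_j$ form a copy of $\Ti$, so \eqref{ball} bounds $|A_j|$ from below. Markov's inequality now gives
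\begin{equation}\label{good}
\lim_{\Lambda\to\infty}\ \sup_{j\ge1}\ \limsup_{n\to\infty}\Pb(j\text{ is not good})=0 .
\end{equation}

Let $1\le J<J'$, and let $A$ be the union of the $A_j$ over the good $j\in(J,J']$. A walk from $O$ passes through $y_J$ before $y_0=b_K$. For $x\in A_j$ we have $R(y_J,x)\le R(y_J,y_j)+R(y_j,x)$. So, if $A$ is non-empty, Lemma \ref{lem:hit} with $a=y_J$ and $b=y_0$ gives
\begin{equation}\label{trap}
\Pt_O(\tau_{b_K}\le tt_n)\le\frac{e\,tt_n}{R(y_1,y_0)\,\hat c(A)}+e(1+\Lambda)\frac{R(y_{J'},y_J)}{R(y_1,y_0)} .
\end{equation}

\textbf{Step 2: the potential on the spine.} Let $B$ be a standard Brownian motion. For $0<u\le u'\le1$ put
\[
\varsigma(u)=\Delta\delta^{1-\alpha}\int_u^1z^{-\alpha}dz,\qquad\Phi(u)=2B_{\varsigma(u)}-\varsigma(u),\qquad Q(u,u')=\int_u^{u'}z^{-\alpha}e^{\Phi(z)}dz .
\]
As in the proof of Proposition \ref{prop:finite}, $V(b_{uK})-V(b_K)$ converges in distribution to $\Phi(u)$, locally uniformly on $(0,1]$. Jointly with this, for $i<j$,
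\begin{align*}
Q^n_{j,i}&:=\frac{w(K)}Ke^{-V(b_K)}R(y_j,y_i)\ \longrightarrow\ Q(2^{-j},2^{-i}),\\
U_j^n&:=e^{V(b_K)-V(y_j)}\frac{w(I_j)v(I_j)}{w(K)v(K)}\ \longrightarrow\ U_j:=2^{-j(\alpha+d_w-1)}e^{-\Phi(2^{-j})}.
\end{align*}
By the definition of a good scale,
\begin{equation}\label{denominator}
R(y_1,y_0)\,\hat c(A)\ge\Lambda^{-1}Kv(K)\,Q^n_{1,0}\sum_{j\in(J,J']\text{ good}}U_j^n .
\end{equation}

If $\alpha<1$, then $\Phi$ is almost surely bounded and $U_j=2^{j(\theta-d_w)}e^{-\Phi(2^{-j})}$. So $Q(0,1)<\infty$ and $\inf_jU_j>0$. If $\alpha=1$, then $\Phi(z)\sim\Delta\log z$ as $z\downarrow0$, so again $Q(0,1)<\infty$. In this case $U_j=2^{j(\Delta-d_w)}\exp(-2B_{j\Delta\log2})$, which is at least $1$ whenever $B_{j\Delta\log2}\le0$. The proportion of such $j\le J'$ converges in distribution to the arcsine law, which has no atom at zero. In both cases, for each $\eta>0$ there is $\kappa>0$ such that, for all large $J'$,
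\begin{equation}\label{many}
\Pb\big(U_j>\kappa\text{ for at least }3\kappa J'\text{ values of }j\in[1,J']\big)>1-\eta .
\end{equation}

\textbf{Step 3: choice of parameters.} Fix $t$ and $\eta$, and take $\kappa$ from \eqref{many}. By \eqref{good}, choose $\Lambda$ so that each $j$ fails to be good with probability at most $\kappa\eta$ for large $n$. Then, for any fixed $J'$ and large $n$, with probability at least $1-\eta$ at most $\kappa J'$ of the $j\le J'$ fail to be good. Next choose $J$ so that
\[
\Pb\big(e(1+\Lambda)Q(0,2^{-J})/Q(1/2,1)<\eta\big)>1-\eta .
\]
For any large $J'\ge J/\kappa$ and all large $n$, the following now hold with probability at least $1-3\eta$: the second term of \eqref{trap} is less than $\eta$, and the sum in \eqref{denominator} is at least $\kappa^2J'$.

The ratio $t_n/(Kv(K))$ is bounded and $Q(1/2,1)>0$. We can therefore take $J'$ so large that the first term of \eqref{trap} is also less than $\eta$, outside a further event of probability $\eta$. Hence $\limsup_n\Pb(\tau_{b_K}\le tt_n)\le6\eta$.
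\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:kesten} when $\theta\ge d_w$}
\begin{proof}
Before $\tau_{b_K}$ the walk stays in $T[0,K]$. The rescaled height of this tree is negligible as $\delta\downarrow0$, and in $T_n$ the vertex $b_K$ exists with probability tending to one in the same limit. To show that the limit on a time scale $t_n'$ is constant, it therefore suffices to prove that, for each $\delta$ and $t$,
\begin{equation}\label{goal}
\Pb(b_K\text{ exists and }\tau_{b_K}\le tt_n')\to0 .
\end{equation}
If $t_n'/t_n$ is bounded, this follows from Proposition \ref{prop:trap} and Lemma \ref{lem:ac}. In particular $P_n$ converges in probability to the law of the constant path at $O$.

Now suppose that the rescaled heights converge on the time scale $t_n'$. Their jumps tend to zero, so they are equicontinuous. Passing to a subsequence, we may assume that $t_n'/t_n\to\infty$. Let $\zeta_n$ be the number of steps from the last visit to $b_{K/2}$ before $\tau_{b_K}$ until $\tau_{b_K}$. These steps all lie in $T[K/2,K]$, so \eqref{green} gives
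\[
\Et_O\zeta_n\le2c[K/2,K]\,R(b_{K/2},b_K).
\]
By Lemmas \ref{lem:piece} and \ref{lem:ac}, the height of $T[K/2,K]$ divided by $\ell_n$ and its size divided by $n$ are tight. Lemma \ref{lem:ratio} then shows that $\zeta_n/t_n$ is tight, so $\zeta_n/t_n'\to0$ in probability. During these $\zeta_n$ steps the rescaled height increases by $\delta/2+o(1)$. By equicontinuity, the probability that this happens before time $tt_n'$ tends to zero. This is \eqref{goal}.
\end{proof}

\appendix
\section{Appendix: moments of the environment}

\begin{lemma}\label{lem:gamma}
Let $0<\rho\le1/16$ and $\beta=1/(2\rho)$. Let $W,W'$ be independent gamma variables with shapes $\beta$ and $\beta+1/2$. Put $g=W/\beta$ and $\zeta=\log(W'/W)$. Then $\E g=1$ and, uniformly in $\rho$ and $|p|\le4$,
\begin{gather*}
\log\E e^{p\zeta}=(p+2p^2)\rho+O(\rho^2),\qquad\log\E g^p=O(\rho),\qquad\E(\log g)^2=O(\rho),\\
\E\zeta=\rho+O(\rho^2),\qquad\mathrm{Var}\,\zeta=4\rho+O(\rho^2),\qquad\E\zeta^4+\E(g-1)^4=O(\rho^2).
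\end{gather*}
\end{lemma}
\begin{proof}
We have $\E W^p=\Gamma(\beta+p)/\Gamma(\beta)$. Since $\beta\ge8$, Stirling's formula gives
\[
\log\Gamma(\beta+u)-\log\Gamma(\beta)=u\log\beta+u(u-1)\rho+O(\rho^2)
\]
uniformly in $|u|\le5$. This proves the first two estimates. The cumulants of $\log W$ are $\psi(\beta),\psi'(\beta),\dots$, where $\psi$ is the digamma function. They satisfy $\psi(\beta)=\log\beta-\rho+O(\rho^2)$, $\psi'(\beta)=2\rho+O(\rho^2)$ and $\psi'''(\beta)=O(\rho^3)$. This gives the estimates on the moments of $\log g$ and $\zeta$. Finally, $\E(g-1)^4=3\beta^{-2}+6\beta^{-3}$.
\end{proof}

\end{document}
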